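\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\defn#1{\textit{\textbf{\boldmath #1}}}
\newcommand{\cH}{\mathcal H}

\title{Optimal Algorithms for the Visibility Center of a Simple Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{visibility center} of a set of points in a simple polygon is a position from which the longest walk needed to see one of the points is as short as possible. For $m$ points in a polygon with $n$ vertices, we find it in $O(n+m\log n)$ time and prove that this is optimal. For the set of all points of the polygon, we find it in $O(n)$ time. The previous bounds, due to Lubiw and Naredla, were $O((n+m)\log(n+m))$ and $O(n\log n)$.

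Both algorithms rest on a deterministic linear time algorithm for the geodesic center of a sorted set of half-polygons.
\end{abstract}

\section{Introduction}

Picture a building with many alarms and a single attendant. When an alarm rings, the attendant walks until it comes into view. Where should the attendant wait so that the longest such walk is as short as possible? If the building is a simple polygon $P$ and the alarms form a set $U$, the answer is the \defn{visibility center} of $U$. Lubiw and Naredla~\cite{LN21} introduced this problem and solved it in $O((n+m)\log(n+m))$ time, where $n$ is the number of vertices of $P$ and $m=|U|$. For $U=P$ their algorithm takes $O(n\log n)$ time. We determine the complexity of both versions.

The problem descends from that of the \defn{geodesic center}, the point that minimizes the largest shortest-path distance to a vertex of $P$. Pollack, Sharir and Rote~\cite{PSR} found this point in $O(n\log n)$ time, by a binary search in which each step takes linear time. Lubiw and Naredla extended their method to $k$ sites that are \emph{half-polygons}, with run time $O((n+k)\log(n+k))$, and reduced the visibility center to that case.

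Linear time algorithms are known when the sites are the vertices (Ahn et al.~\cite{Ahn}) or the edges (Lubiw and Naredla~\cite{LN23}). Both first compute the farthest site from every vertex by the matrix search of Hershberger and Suri~\cite{HS97}. For $m$ point sites inside $P$, the center can be found in $O(n+m\log m)$ time from the farthest Voronoi diagram~\cite{Wang}; see Brewer and Wang~\cite{BW} for a preprocessed polygon. These results do not cover half-polygons, whose chords may cross each other, and we know of no earlier improvement on the visibility bounds of~\cite{LN21}.

On the visibility side, the case of radius zero asks for a point that sees all of $U$. The set of such points can be found in $O(n)$ time for $U=P$~\cite{LP}, and in $O(n+m\log(n+m))$ time for finite $U$~\cite{KO}.

\paragraph*{Our Results}
Let $d_V(x,u)$ be the length of a shortest path in $P$ from $x$ to a point that sees $u$. A visibility center minimizes $\max_{u\in U}d_V(x,u)$, and the minimum value is the \defn{visibility radius}. All our algorithms are deterministic.

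\begin{theorem}\label{thm:points}
A visibility center of $m$ points in a simple $n$-vertex polygon can be found in $O(n+m\log n)$ time.
\end{theorem}

\begin{theorem}\label{thm:polygon}
A visibility center of all the points of a simple $n$-vertex polygon can be found in $O(n)$ time.
\end{theorem}

The term $n$ is the time needed to read the polygon. The term $m\log n$ is also necessary, even when the algorithm does not have to check that the points lie in the polygon.

\begin{theorem}\label{thm:lower}
Let $m\ge2$ and let $n$ be sufficiently large. An algebraic computation tree that finds a visibility center of $m$ points known to lie in a simple $n$-vertex polygon has depth $\Omega(m\log n)$. The same holds for deciding whether the visibility radius is zero.
\end{theorem}

Most of the work goes into the following result.

\begin{theorem}\label{thm:half}
A geodesic center of $k$ half-polygons in a simple $n$-vertex polygon can be found in $O(n+k)$ time if they are sorted along the boundary, and hence in $O(n+k\log k)$ time in general.
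\end{theorem}

These theorems answer three questions from the conclusions of~\cite{LN21}. They ask for a faster algorithm for $U=P$, for an $O(n+m\log m)$ time algorithm for $m$ points, and for a faster algorithm for sorted half-polygons. Note that $m\log n=O(n+m\log m)$.

The new idea is a local elimination rule. Given 52 consecutive arcs of the boundary, we can name one whose pocket does not contain the center, in time proportional to the size of those arcs alone. We recurse on the other 51 arcs, and then use the same rule to merge the results. In linear time this encloses the center by a constant number of geodesics, with no matrix search.

Section~\ref{sec:reduction} derives Theorems~\ref{thm:points} and~\ref{thm:polygon} from Theorem~\ref{thm:half}, which is proved in Section~\ref{sec:half}. The lower bound is in Section~\ref{sec:lower}.

\section{Preliminaries}

We use the real RAM with square roots. The optimum of a convex program is stored by the constantly many constraints that define it.

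The \defn{arc} $[a,b]$ is the part of the boundary $\partial P$ clockwise from $a$ to $b$. A \defn{chord} is a segment whose endpoints lie on $\partial P$ and whose other points are interior to $P$. (Chords that graze the boundary, allowed in~\cite{LN21}, are excluded.) A chord $h=pq$ and the arc $[p,q]$ bound a closed \defn{half-polygon} $H$. Each chord endpoint is given with the edge that contains it. A list of half-polygons is \defn{sorted} if their first endpoints $p$ are in cyclic order.

We write $\pi(x,y)$ for the shortest path, or \defn{geodesic}, from $x$ to $y$ in $P$, and $d(x,y)$ for its length. A path is subdivided at every vertex that it touches. A set is \defn{convex} if it contains the geodesic between any two of its points, and a function is convex if it is convex along every geodesic. A simple polygon is a CAT(0) space, and we use the following standard facts; see~\cite[Chapters II.2 and II.3]{BH} and~\cite{PSR}.

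\paragraph*{Terminals.}
Let $C$ be closed and convex. Every point $x$ has a unique nearest point $t(x,C)$ in $C$, its \defn{terminal}, which depends continuously on $x$. The path $\pi(x,C)$ to the terminal is the only locally shortest path from $x$ to $C$. Its length $d(x,C)$ is a convex function of $x$. If $x\notin C$, then $t(x,C)$ is strictly closer than $x$ to every point of $C$.

\paragraph*{Cuts.}
For $z\notin C$, the \defn{cut} $D(z,C)$ is the set of points $x\ne z$ such that $\pi(z,x)$ and $\pi(z,C)$ leave $z$ at an acute angle, measured inside $P$. Equivalently, $d(\cdot,C)$ initially decreases along $\pi(z,x)$. So the cut contains every point that is closer to $C$ than $z$ is. It is bounded by at most two segments from $z$. Both the cut and its complement are convex, because the direction from $z$ to a point moving on a geodesic that avoids $z$ turns monotonically through less than $180^\circ$.

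\paragraph*{Pockets.}
The \defn{door} of an arc $A=[a,b]$ is the geodesic $\pi(a,b)$. It divides $P$ into two closed convex sets whose intersection is the door. The one containing $A$ is the \defn{pocket} $P[A]$. Removing the door leaves the \defn{open pocket} $P(A)$. Both sets grow with $A$. Since $P\setminus P(A)$ is convex, a chord that meets $P(A)$ has an endpoint interior to $A$.

\paragraph*{The canonical center.}
For a set $\cH$ of half-polygons, called \defn{sites}, let $r(x)=\max_{H\in\cH}d(x,H)$, with $r=0$ if $\cH$ is empty. Let $\rho=\min_x r(x)$. The geodesic centers of $\cH$ are the points with $r(x)=\rho$, and they form a closed convex set. Fix a vertex $o$ of $P$. The \defn{canonical center} $c$ is the center nearest to $o$. Our algorithm for Theorem~\ref{thm:half} returns this point, and it needs no assumption about ties between distances.

\medskip
The next lemma slightly extends~\cite[Section 4.1.2]{LN21}. We allow an interior source. We also allow a polygon that overlaps itself, that is, a disk made of triangles glued in the pattern of a tree. The facts above and the shortest path algorithm of~\cite{GHLST} apply to such polygons; see~\cite{HSn}.

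\begin{lemma}\label{lem:paths}
Suppose we are given a triangulated polygon, a point $z$, and a sorted list of half-polygons whose endpoints are vertices, none containing $z$ and none containing another. In linear time we can find the terminal, the last vertex and the length of every path $\pi(z,H)$.
\end{lemma}
\begin{proof}
Compute the tree of shortest paths from $z$ to all vertices~\cite{GHLST}, directed away from $z$. The \emph{funnel} of $H$ is the tree path from $p$ to $q$. The extension of a funnel edge meets $h$ from outside $H$, so the counterclockwise angle from $q-p$ to the edge lies in $[0^\circ,180^\circ]$. This angle decreases along the funnel. The last vertex of $\pi(z,H)$ is the one that separates the angles above $90^\circ$ from the others.

Process the half-polygons in order, keeping the funnel in a double-ended queue. Each end travels once around the tree, so there are linearly many insertions and deletions. If an edge stays in the queue from $H$ to the next half-polygon $H'$, then it lies on the same side of both funnels, and the endpoints occur in the order $p,p',q,q'$. The chord therefore turns clockwise and the angle of the edge increases. So an edge passes $90^\circ$ at most once per stay, and a pointer moved by linear search finds all the last vertices in linear time.
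\end{proof}

In a simple polygon, the half-polygons containing $z$ can be recognized beforehand: join $z$ to a visible boundary point and test this segment against each chord.

\section{From Visibility to Half-Polygons}\label{sec:reduction}

In this section we prove Theorems~\ref{thm:points} and~\ref{thm:polygon}, given Theorem~\ref{thm:half}. To exclude lines of sight of zero width, we make the usual general position assumption that no segment in $P$ starting at a point of $U$ contains two further reflex vertices. For Theorem~\ref{thm:polygon} we assume this only for segments starting at vertices.

Suppose that $x$ does not see $u$, and let $w$ be the last vertex before $u$ on $\pi(x,u)$. Extend $uw$ beyond $w$ to obtain a chord, and let $H(u,w)$ be the side containing $u$. Then $d_V(x,u)=d(x,H(u,w))$, and $H(u,w)$ contains every point that sees $u$. Hence the visibility centers of $U$ are the geodesic centers of the set $\cH$ of all such half-polygons~\cite[Sections 2 and 3]{LN21}.

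\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
For $U=P$ it suffices to keep the half-polygons $H(u,w)$ for which $uw$ is an edge of $P$~\cite[Section 3]{LN21}, and among these the ones that are minimal under inclusion. Their chords are the \emph{essential cuts} of the watchman route problem. Tan~\cite{Tan} proved that all essential cuts of a simple polygon can be computed in $O(n)$ time.

Minimal half-polygons have the same cyclic order at their first and at their second endpoints. So those that begin at their reflex vertex $w$ can be sorted by $w$, and so can those that end at it. Merge the two lists and apply Theorem~\ref{thm:half}.
\end{proof}

For finite $U$ we add violated constraints in a few rounds, as in Clarkson's algorithm~\cite{Clarkson} and in the two-round reduction of~\cite{LN21}.

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Fix a point $x$. Each $u\in U$ gives at most one half-polygon $H(u,w)$ that avoids $x$. We find $w$ in $O(\log n)$ time by point location in the shortest path map of $x$, after $O(n)$ preprocessing~\cite{GHLST,Kirk}. The half-polygons that avoid $x$ and share the vertex $w$ are nested, so we keep only the smallest. Call the resulting set $\mathcal M(x)$. It has at most $\min(m,n)$ members, so we can find their chords by ray shooting~\cite{HS95} and sort them in $O(n+m\log n)$ time.

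Start with $\cH_0=\emptyset$. Let $x_i$ and $\rho_i$ be the canonical center and the radius of $\cH_i$, and put $\cH_{i+1}=\cH_i\cup\mathcal M(x_i)$. We claim that $x_5$ is the canonical center $c$ of $\cH$.

Helly's theorem holds for finite families of convex sets in $P$: if every three have a common point, then all do~\cite{Ivanov}. The sets $\{d(\cdot,H)<\rho\}$ have no common point. Neither do the sets $\{d(\cdot,H)\le\rho\}$ together with $\{d(\cdot,o)<d(c,o)\}$. So both statements remain true for some $\mathcal B\subseteq\cH$ of size at most five.

The pairs $(\rho_i,d(x_i,o))$ are lexicographically non-decreasing and at most $(\rho,d(c,o))$. If the pair is smaller than this bound in round $i$, then some $H\in\mathcal B$ has $d(x_i,H)>\rho_i$. This $H$ contains no member of $\cH_i$, but it contains a member of $\mathcal M(x_i)$. That can happen only once for each $H\in\mathcal B$. Thus equality holds for $i=5$, and $x_5=c$.
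\end{proof}

\section{The Center of Half-Polygons in Linear Time}\label{sec:half}

In this section we prove Theorem~\ref{thm:half}. Using the sorted order, discard duplicates and every site that contains another site. Make all chord endpoints into vertices. Compute the decomposition of $P$ into trapezoids by vertical chords~\cite{Chazelle}, and make the trapezoid corners into vertices as well. There are now $N=O(n+k)$ vertices.

From now on, the arcs that we process begin and end at vertices and do not have $o$ in their interior. In particular $o\notin P(A)$. Let $|A|$ be the number of edges of $A$, and let $\cH_A$ be the set of sites with an endpoint interior to $A$. Call $A$ \defn{clear} if $c\notin P(A)$. The algorithm has two phases.

\medskip
\noindent{\bf \S\ref{sec:enclose} Enclosing the Center}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Find one clear arc among 52 consecutive arcs, in time proportional to their size. Short sites and long sites need different arguments.
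\item Use this recursively to partition $\partial P$ into $O(1)$ clear arcs.
\end{enumerate}
\noindent{\bf \S\ref{sec:finish} Finding the Center in the Enclosure}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Describe the radius function along each door by $O(N)$ simple functions.
\item Search each door for two cuts, so that no vertex remains in the enclosure.
\item Solve a convex program in the remaining region.
\end{enumerate}

\subsection{Enclosing the Center}\label{sec:enclose}

Call a site $H$ \defn{tight} if $d(c,H)=d(c,h)=\rho$. The terminal $t(c,H)$ of a tight site lies on its chord. Every other site satisfies $d(\cdot,H)\le\rho$ throughout a neighbourhood of $c$. We will reach contradictions by moving $c$ slightly, so that it gets closer to $o$ and stays within distance $\rho$ of all sites.

\subsubsection{A Small Polygon for an Arc}

A path from the pocket of $A$ to a site in $\cH_A$ may pass many vertices outside $A$, and we cannot afford to look at them. Instead we remove the distant obstacles.

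\begin{lemma}\label{lem:local}
For every arc $A$ there are a convex set $Q$ with $P[A]\subseteq Q\subseteq P$, a possibly overlapping polygon $\hat Q\supseteq Q$, and a half-polygon $\hat H$ of $\hat Q$ for each $H\in\cH_A$, such that for all $x\in Q$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] $d(x,\hat H)\le d(x,H)$;
\item[(b)] if one of $t(x,H)$ and $t(x,\hat H)$ lies in $Q$, then they are equal.
\end{enumerate}
In $O(|A|)$ time we can construct these objects and, for a given $x\in Q$, find the terminals and lengths of all the paths $\pi(x,\hat H)$.
\end{lemma}
\begin{proof}
Let $Q$ be the union of the $O(|A|)$ trapezoids that meet $A$. It is obtained from $P$ by cutting off half-polygons, so it is a simple polygon, it is convex in our sense, and it contains $P[A]$. The chord of a site in $\cH_A$ either lies in $Q$ or leaves it through one vertical edge. We find these edges by merging along the boundary. To each such edge, glue on the outer side a rectangle that covers all points of $P$ on that side of the edge's line. This gives $\hat Q$. Extend each leaving chord to the boundary of its rectangle, and let $\hat H$ be the side with $\hat H\cap Q=H\cap Q$.

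If $\pi(x,H)$ leaves $Q$, then it does so through the same edge as $h$. Its remainder can be replaced by a straight segment in the rectangle, which proves (a). A path within $Q$ is locally shortest to $H$ exactly when it is locally shortest to $\hat H$, which proves (b).

Divide $\cH_A$ into three classes: chords inside $Q$, leaving chords with $p\in A$, and leaving chords with $q\in A$. Since no site contains another, any two chords of the second class cross in $P$, and hence in $\hat Q$. The same holds for the third class. So each class is still sorted and free of containments, and we apply Lemma~\ref{lem:paths} to each.
\end{proof}

\subsubsection{Short Sites}

In a tree, the center cannot lie inside a branch if another branch at the same node is at least as deep. The next lemma lets us compare two pockets in the same way.

\begin{lemma}\label{lem:gates}
Let four points $y_1,\dots,y_4$ divide $\partial P$ into four arcs. For one of the two pairs of opposite arcs $B,B'$, there are points $\mu,\mu'$ on their respective doors such that
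\[
d(x,x')\ \ge\ d(x,\mu)+d(\mu',x')\qquad\text{for all }x\in P[B],\ x'\in P[B'].
\]
The pair and the positions of $\mu,\mu'$ are determined by the six distances $d_{ij}=d(y_i,y_j)$.
\end{lemma}
\begin{proof}
Shift the indices so that $d_{12}+d_{34}\le d_{14}+d_{23}$, and take $B=[y_1,y_2]$ and $B'=[y_3,y_4]$. Since $\pi(y_1,y_3)$ meets $\pi(y_2,y_4)$, we also have $d_{12}+d_{34}\le d_{13}+d_{24}$. Put
\begin{align*}
\tau_1&=\tfrac12d_{12}+\tfrac14(d_{13}+d_{14}-d_{23}-d_{24}),&\tau_2&=d_{12}-\tau_1,\\
\tau_3&=\tfrac12d_{34}+\tfrac14(d_{13}+d_{23}-d_{14}-d_{24}),&\tau_4&=d_{34}-\tau_3.
\end{align*}
These numbers are non-negative by the triangle inequality. If $\{i,i'\}=\{1,2\}$ and $\{j,j'\}=\{3,4\}$, then
\[
\tau_i+\tau_j=\tfrac12(d_{12}+d_{34}+d_{ij}-d_{i'j'})\le d_{ij}.
\]
Place $\mu$ on the first door at distance $\tau_1$ from $y_1$, and $\mu'$ on the second door at distance $\tau_3$ from $y_3$. For $x\in\pi(\mu,y_i)$ and $x'\in\pi(\mu',y_j)$,
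\[
d(x,x')\ge d_{ij}-d(y_i,x)-d(y_j,x')\ge d(x,\mu)+d(\mu',x').
\]
This proves the inequality for points on the doors. A path from $P[B]$ to $P[B']$ meets the first door and then the second, so the general case follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:short}
Let $y_1,\dots,y_4$ be vertices in order along an arc $A$, and let $y_5=y_1$. For each $j$, let $B_j$ be a subarc of $A$ such that $B_j$ and the arcs of all sites in $\cH_{B_j}$ lie in $A\cap[y_j,y_{j+1}]$. In $O(|A|)$ time we can find a clear arc among $B_1,\dots,B_4$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:gates}, computing the geodesics in $Q$. Say it gives $\mu$ for $[y_1,y_2]$ and $\mu'$ for $[y_3,y_4]$; the other case is the same. The relevant chords lie in $Q$, so Lemma~\ref{lem:local} gives the exact values
\[
\lambda=\max\{d(\mu,H):H\in\cH_{B_1}\},\qquad \lambda'=\max\{d(\mu',H):H\in\cH_{B_3}\},
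\]
where an empty maximum is $-\infty$. By symmetry assume $\lambda\le\lambda'$. We show that $B_1$ is clear.

If $\cH_{B_1}$ is not empty, let $H'\in\cH_{B_3}$ attain $\lambda'$. Then $H'\notin\cH_{B_1}$, and for all $x\in P[B_1]$ and $H\in\cH_{B_1}$,
\begin{equation}\label{eq:dom}
d(x,H)\le d(x,\mu)+\lambda\le d(x,\mu)+d(\mu',H')\le d(x,H').
\end{equation}
Suppose $c\in P(B_1)$, and move $c$ slightly towards its terminal in $P\setminus P(B_1)$. This brings it closer to $o$. It also brings it closer to every tight site outside $\cH_{B_1}$, because the chord of such a site avoids $P(B_1)$. So all sites outside $\cH_{B_1}$ stay within distance $\rho$. By~\eqref{eq:dom}, so do the sites in $\cH_{B_1}$. This contradicts the choice of $c$.
\end{proof}

\subsubsection{Long Sites}

Fix an arc $A=[a,b]$. For $x\in Q$, let $g(x)=\max\{d(x,\hat H):H\in\cH_A\}$, with $g=0$ if $\cH_A$ is empty. This function is convex, and $g\le r$. We first list the possible reasons for the center to lie in a smaller pocket.

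\begin{lemma}\label{lem:reasons}
Let $B$ be a subarc of $A$ with $c\in P(B)$. Then at least one of the following holds:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] $t(a,H)\in P(B)$ for some tight site $H$;
\item[(ii)] $t(b,H)\in P(B)$ for some tight site $H$;
\item[(iii)] $g>\rho$ at every point of the door $\gamma$ of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that all three fail. Let $\mathcal T\subseteq\cH_A$ be the set of tight sites with $t(c,H)\in P(A)$. Let $c'\in\gamma$ be the terminal of $c$ in $P\setminus P(B)$. For each $H\in\mathcal T$, the set $I_H=\{x\in\gamma:d(x,\hat H)\le\rho\}$ is a subpath of $\gamma$. These subpaths have a common point because (iii) fails. Let $y$ be the common point nearest to $c'$, with $y=c'$ if $\mathcal T$ is empty.

We claim that $d(e,y)<d(e,c)$ for both $e\in\{a,b\}$. We know that $d(e,c')<d(e,c)$, so assume $y\ne c'$. Then for some $H\in\mathcal T$, the point $y$ is the end of $I_H$ that faces $c'$. Let $e'$ be the terminal of $e$ in the convex set $W=\{d(\cdot,H)\le\rho\}$. It lies on $\pi(e,H)$, and this path avoids $P(B)$ because (i) and (ii) fail. So $\pi(c,e')$ meets $\gamma$ in a point $y'$. Since $c\in W$ and $c\ne e'$, we have $d(e,e')<d(e,c)$, and convexity gives $d(e,y')<d(e,c)$. Moreover $y'\in W$, so $y'\in I_H$ by Lemma~\ref{lem:local}(a). Thus $y$ lies between $y'$ and $c'$ on $\gamma$, and the claim follows from convexity along $\gamma$.

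By the claim, $\pi(c,y)$ makes an acute angle with both $\pi(c,a)$ and $\pi(c,b)$. So the convex set $D(c,y)$ contains $\pi(a,b)$. It then contains every point outside $P(A)$, since the path from $c$ to such a point meets $\pi(a,b)$.

Now move $c$ slightly towards $y$. It gets closer to $o$ and to every tight site outside $\mathcal T$. For $H\in\mathcal T$, convexity gives $d(\cdot,\hat H)\le\rho$ along $\pi(c,y)$. Near $c$ this function equals $d(\cdot,H)$, by Lemma~\ref{lem:local}(b) and the continuity of terminals. This contradicts the choice of $c$.
\end{proof}

\begin{lemma}\label{lem:long}
Suppose that no site has its arc in the interior of $A$, and that $A$ is divided into subarcs $B_1,\dots,B_6$ in this order. In $O(|A|)$ time we can find a clear arc among them.
\end{lemma}
\begin{proof}
Say that a reason from Lemma~\ref{lem:reasons} is \emph{ruled out} for $B_i$ if we know that it cannot hold together with $c\in P(B_i)$.

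\emph{Reasons (i) and (ii).} Let $L_i$ be the list of sites that contain $a$ but not $b$ and whose endpoint $q$ is interior to $B_i$. By the hypothesis, every site with $t(b,H)\in P(B_i)$ belongs to $L_i$. Use Lemma~\ref{lem:local} to find the terminals $t(b,H)$ that lie in $Q$, and delete the other sites from the lists.

For $i<j$, take any $H\in L_i$ and $H'\in L_j$, and let $t=t(b,H)$. The endpoints occur in the order $p,p',q,q'$, so the chords cross. Also $P(B_i)\subseteq H'\setminus h'$. In constant time we test whether $t\in H'\setminus h'$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If not, then $t\notin P(B_i)$. Delete $H$.
\item If so, then the whole segment $tq$ lies in $H'\setminus h'$. Let $x\in P(B_j)$. The path $\pi(x,H)$ cannot reach the segment $pt$ without meeting $\pi(b,H)$, and if it meets that path then it ends at $t$. So it ends on $tq$, which gives $d(x,H')<d(x,H)$. Hence $H'$ is not tight if $c\in P(B_j)$. Delete $H'$.
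\end{itemize}
Repeat until at most one list is non-empty. This takes $O(|A|)$ time and rules out (ii) for five of the subarcs. Symmetrically, we rule out (i) for five of them.

\emph{Reason (iii).} There are now four subarcs for which only (iii) is possible. Let $y_1,\dots,y_4$ be their first points, and compute a point $z\in\pi(y_1,y_3)\cap\pi(y_2,y_4)$. It lies in none of their open pockets. If $c$ lies in one of these pockets, then $\pi(c,z)$ meets a door on which $g>\rho\ge g(c)$, so $g(z)>g(c)$ by convexity. In particular, all four subarcs are clear if $g(z)=0$.

Otherwise find a site $H$ with $d(z,\hat H)=g(z)$, and let $D$ be the cut $D(z,\hat H)$ in $\hat Q$. If $c$ lies in one of the four open pockets, then $c\in D$. Since $D$ is convex and avoids $z$, it avoids one of $y_1,y_3$ and one of $y_2,y_4$. Since its complement is convex, it avoids the geodesic between these two points. So $D$ lies strictly on one side of that geodesic, namely the side containing $t(z,\hat H)$. At least one of the four subarcs lies on the other side, and that subarc is clear. All these computations take place in $\hat Q$ and need $O(|A|)$ time.
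\end{proof}

\subsubsection{The Recursion}

\begin{lemma}\label{lem:eliminate}
If an arc $A$ is divided into subarcs $A_1,\dots,A_{52}$, then we can find a clear arc among them in $O(|A|)$ time.
\end{lemma}
\begin{proof}
If the union of some six consecutive subarcs has no site's arc in its interior, apply Lemma~\ref{lem:long} to that union. Otherwise no site's arc covers six consecutive subarcs, because no site contains another. So for $7\le i\le46$, each site in $\cH_{A_i}$ has its arc within $A_{i-6}\cup\dots\cup A_{i+6}$. Apply Lemma~\ref{lem:short} to $A_7,A_{20},A_{33},A_{46}$, taking $y_1,\dots,y_4$ to be the first points of $A_1,A_{14},A_{27},A_{40}$.
\end{proof}

\begin{proposition}\label{prop:enclose}
In $O(N)$ time we can partition $\partial P$ into $O(1)$ clear arcs.
\end{proposition}
\begin{proof}
We show how to partition an arc $A$ into fewer than 104 clear arcs. A single edge is clear, because its open pocket is empty. This settles the case $|A|<104$.

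Otherwise divide $A$ evenly into 52 subarcs, find a clear one by Lemma~\ref{lem:eliminate}, and recurse on the other 51. This partitions $A$ into a constant number of clear arcs. While there are at least 104 of them, group the first 104 into 52 consecutive pairs. Use Lemma~\ref{lem:eliminate} to find a pair whose union is clear, and merge that pair. There are $O(1)$ merges, so the run time satisfies
\[
T(s)\le 51\,T(\lceil s/52\rceil)+O(s),
\]
which gives $T(s)=O(s)$. Apply this to the two arcs between $o$ and any other vertex.
\end{proof}

\subsection{Finding the Center in the Enclosure}\label{sec:finish}

Let $R$ be the intersection of the sets $P\setminus P(A)$ over the arcs $A$ of Proposition~\ref{prop:enclose}. It is convex and contains $c$. It is bounded by $O(1)$ doors, but these may still have many vertices.

\subsubsection{Distance Functions Along a Geodesic}

We adapt the coarse cover of a chord~\cite{PSR,LN21} to a geodesic $\gamma=\pi(a,b)$ that is either a door or a segment. A \defn{piece} is a pair $(I,H)$, where $I$ is a subpath of $\gamma$ and $H$ is a site, such that one of the following holds for all $x\in I$. Here $\kappa$ is a constant.
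\begin{itemize}\setlength{\itemsep}{0pt}
\item $\pi(x,H)$ starts along $\gamma$, and $d(x,H)=\kappa\pm d(a,x)$.
\item $\pi(x,H)$ starts with a segment to a fixed vertex $w$, and $d(x,H)=|xw|+\kappa$.
\item $\pi(x,H)$ is a single segment perpendicular to $h$.
\end{itemize}

\begin{lemma}\label{lem:cover}
In $O(N)$ time we can find $O(N)$ pieces with the following properties.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] For every site $H$ and every $x\in\gamma\setminus H$, there is a piece $(I,H')$ with $x\in I$ and $d(x,H')\ge d(x,H)$, such that $\pi(x,H')$ and $\pi(x,H)$ start in the same direction.
\item[(b)] Given a piece and a vertex of $\gamma$, we can decide in constant time whether the vertex is before, in, or after $I$. If $\gamma$ is a segment, then the ends of $I$ are known explicitly.
\end{enumerate}
The same holds with the single point $o$ in place of the sites.
\end{lemma}
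\begin{proof}
Compute the shortest path trees $T_a$ and $T_b$, and the paths from $a$ and $b$ to all sites (Lemma~\ref{lem:paths}). Consider a site $H$ disjoint from $\gamma$. Let $a_H$ and $b_H$ be the points where $\pi(a,H)$ and $\pi(b,H)$ leave $\gamma$. These two points, and the parts of $\gamma$ before $a_H$ and after $b_H$, are pieces.

If $a_H\ne b_H$, follow the two paths until they meet or reach $h$. Together with $\pi(a_H,b_H)$, and possibly a part of $h$, they bound a polygon in which all three paths are reflex chains. Extend the edges of the two paths backwards to $\gamma$. If the paths do not meet, also draw the perpendiculars to $h$ at their terminals. These lines divide $\pi(a_H,b_H)$ into pieces: one for each vertex on the two chains, and at most one with perpendicular paths. If $H$ meets $\gamma$, we treat each component of $\gamma\setminus H$ in the same way, using the trivial path from the end that touches $H$.

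All but $O(1)$ of the pieces of $H$ belong to an edge $ww'$ that lies in only one of $T_a$ and $T_b$. The interval of such a piece is bounded by the extensions of $ww'$ and of its parent edge, so it does not depend on $H$. Among the sites whose paths use $ww'$ in that tree, we keep only one that is farthest from $w'$. This preserves (a) and leaves $O(N)$ pieces. A bottom-up pass in each tree finds the farthest sites. A top-down pass finds the points $a_H,b_H$ and the first edge of each path that lies in both trees.

For (b), first compare the vertex with $a_H$ and $b_H$. (If one of these is a point where $\gamma$ enters $H$ inside an edge, test instead whether the vertex lies in $H$.) Between them, say that the paths to $H$ leave $\gamma$ on its left. As $x$ advances, the starting direction $\theta(x)$ of $\pi(x,H)$ turns counterclockwise, the direction $\phi(x)$ of $\gamma$ turns clockwise, and $0^\circ<\theta(x)-\phi(x)<180^\circ$. For any $x,x'$, the angle $\theta(x)-\phi(x')$ lies between $\theta(x)-\phi(x)$ and $\theta(x')-\phi(x')$, so it lies in the same range. Hence $\pi(a_H,b_H)$ meets each dividing line only once, and two orientation tests decide (b).
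\end{proof}

The next lemma will let us prune pieces in pairs.

\begin{lemma}\label{lem:once}
Along a part of $\partial P$ that is connected and contains no endpoint of the sites $H,H'$, the truth value of $d(x,H)<d(x,H')$ changes at most once.
\end{lemma}
\begin{proof}
Assume $H\ne H'$. If the inequality holds at $x$, then it holds along $\pi(x,H)$, which ends in $H\setminus H'$, and it holds throughout this connected set. If it fails at $x$, then it fails along $\pi(x,H')$ and throughout $H'$. So both regions are path-connected, and they divide $\partial P$ into two intervals. Each interval comes arbitrarily close to an endpoint of $H$ or $H'$, so neither lies strictly inside the given part.
\end{proof}

\subsubsection{Searching a Door}

Fix a number $\sigma\ge0$. A \defn{$\sigma$-cut} at a vertex $v$ is $D(v,H)$ for a farthest site $H$ if $r(v)>\sigma$. Otherwise it is $D(v,o)$, which we take to be empty if $v=o$.

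\begin{lemma}\label{lem:search}
Let $A$ be an arc with door $\gamma$, and let $V$ be the set of vertices in $A\cap\gamma$. In $O(N)$ time we can find $\sigma$-cuts at two vertices of $V$ such that no vertex of $V$ lies in both cuts.
\end{lemma}
\begin{proof}
The vertices of $V$ have the same order along $A$ as along $\gamma$. We maintain a \emph{range} of $\ell$ consecutive vertices of $V$, with a cut at each end. The first cut avoids all of $\gamma$ up to its vertex, and the second avoids all of $\gamma$ from its vertex on. Initially the range is $V$, and we stop when $\ell=2$.

We also maintain $M$ pieces that determine $r$ on the range. We start with those of Lemma~\ref{lem:cover}, restricted to $V$. Split each into at most five, so that a piece either has a single vertex or spans a part of $A$ with no endpoint of its site. A \emph{query} at a vertex $v$ of the range scans the pieces and finds a $\sigma$-cut at $v$ in $O(M+1)$ time. The cut is convex and avoids $v$, so it avoids one side of $\gamma$, and $v$ becomes an end of the range.

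We follow Megiddo's method~\cite{Megiddo} of pairing functions and testing medians. The difficulty is that locating a breakpoint on $\gamma$ takes logarithmic time. We avoid this as follows. A \emph{threshold} is an unknown gap between consecutive vertices that can be compared with any vertex of the range in constant time. It is \emph{live} if it lies inside the range.

\emph{Claim. Given $s\ge2\ell$ live thresholds, with two queries and $O(s)$ further time we can either finish or shrink the range so that at least $s/8$ of them are no longer live.}

Put a pointer on any vertex of the range. For each threshold in turn, move the pointer one step towards it. The pointer stays in the range. The steps across any one gap alternate in direction, so all but at most $\ell$ steps can be matched into pairs of opposite steps across the same gap. In each of these at least $s/4$ pairs, one threshold is at or before the pair's gap and the other is at or after it. Select the median of these gaps, and query the two vertices next to it. Unless we finish, the new range lies on one side of the median gap. So at least half of the pairs lose a live threshold, which proves the claim.

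Now we describe one round. If $\ell>M/16$, query the middle vertex. Otherwise proceed in two steps.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item By Lemma~\ref{lem:cover}(b), the ends of the pieces are thresholds. Apply the claim $O(1)$ times, until fewer than $M/8$ are live. Every piece without a live end misses the range or spans it. Discard those that miss it.
\item Pair up the pieces that span the range. By Lemma~\ref{lem:once}, the comparison of a pair changes at no more than one threshold. Apply the claim $O(1)$ times, until fewer than $M/8$ of these thresholds are live. From every other pair, discard a piece that is nowhere larger than its partner on the range.
\end{enumerate}
Since $M\ge16\ell\ge48$, at least $(7M/8-1)/2-M/8\ge M/4$ pieces are discarded. In both cases the round takes $O(M+\ell)$ time and reduces $M+\ell$ by a constant factor.
\end{proof}

\subsubsection{Solving a Convex Program}

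Apply Lemma~\ref{lem:search} to each arc of Proposition~\ref{prop:enclose}. Let $Z$ be the set of the $O(1)$ vertices that it returns, and let $C$ be the intersection of $R$ with their cuts.

A boundary point in $R$ lies on the door of its own arc, so $C$ contains no vertex of $P$. Since $C$ is convex and geodesics bend only at vertices, $C$ is convex in the Euclidean sense. Its boundary lies on the doors and on the segments bounding the cuts, and its closure $\bar C$ meets each door in at most one segment. So $\bar C$ is a Euclidean convex polygon with $O(1)$ edges, possibly degenerate or empty. We construct it in $O(N)$ time by working in each triangle of a triangulation of $P$, where each door is at most one segment.

We use the following consequence of the theorem of Chazelle and Matou\v sek~\cite{CM} on LP-type problems. In fixed dimension, a linear function can be minimized over a bounded intersection of $M$ closed convex semialgebraic sets, each of constant description complexity, in $O(M)$ deterministic time.

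\begin{lemma}\label{lem:convex}
The lexicographic minimum of $(r(x),d(x,o))$ over $\bar C$ can be found in $O(N)$ time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cover} to each edge of $\bar C$. For a piece $(I,H)$ and $y\in I$, let $u(y)$ be the unit vector in which $\pi(y,H)$ starts. Define on the whole plane
\[
\psi(x)=\sup_{y\in I}\bigl(d(y,H)-\langle u(y),x-y\rangle\bigr).
\]
This function is convex and semialgebraic of constant description complexity. For $x\in\bar C$ we have $\psi(x)\le d(x,H)$, because $d(\cdot,H)$ is convex along each segment $yx$.

Conversely, let $H$ be any site and let $x\in\bar C\setminus H$. Extend the first segment of $\pi(x,H)$ backwards to a point $y$ on the boundary of $\bar C$. Then $d(y,H)=|yx|+d(x,H)$, so the piece that Lemma~\ref{lem:cover}(a) provides for $y$ and $H$ has $\psi(x)\ge d(x,H)$.

Thus on $\bar C$ the function $r$ is the maximum of zero and $O(N)$ functions $\psi$. The same is true of $d(\cdot,o)$. One convex program in three variables minimizes $r$, and a second minimizes $d(\cdot,o)$ subject to the value found.
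\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Compute $R$ by Proposition~\ref{prop:enclose}, and run the second phase twice. First take $\sigma=0$. If $v\in Z$ is not a center, then its cut contains $c$. So either $Z$ contains a center or $c\in C$, and the minimum of $r$ over $Z\cup\bar C$ is $\rho$.

Then take $\sigma=\rho$. Now the cut at every vertex $v\ne c$ contains $c$, because a center other than $c$ is farther from $o$ than $c$ is. So $c\in Z\cup\bar C$, and $c$ is the lexicographic minimum of $(r(x),d(x,o))$ over this set. Every step takes $O(N)$ time.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. An algebraic computation tree may use arithmetic operations, square roots and sign tests~\cite{BenOr}. We force it to discover whether all the points lie on the same side of a thin wall.

\paragraph*{The polygon.}
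Let $s=\Theta(n)$. Take the zigzag through the points $(j,(-1)^j)$ for $j=0,\dots,2s+1$, and continue it horizontally to $(100s,-1)$. Remove from the rectangle $[0,101s]\times[-4s,4s]$ a wall that extends a vertical distance $\varepsilon$ on each side of this curve. The result is a simple polygon with $4s+O(1)$ vertices. It has an upper and a lower room, joined at the right. Let $U$ consist of the points $(\xi_i,0)$, where $\xi\in(0,2s+\frac12)^m$. For generic $\xi$ and all small $\varepsilon>0$, this is a valid input in general position. A point is in the upper room when the integer nearest to $\xi_i$ is odd, and in the lower room when it is even.

Every point that sees a point of $U$ has $x$-coordinate at most $9s$. The point $(s,4s)$ sees all of $U$ in the upper room, and $(s,-4s)$ sees all of $U$ in the lower room. So if $U$ lies in the upper room, then the radius is zero and every center has $x\le9s$.

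If $U$ meets both rooms, then the radius is positive. It is at most $105s$, as witnessed by the tip of the wall. A point with $x\le50s$ must walk at least $141s$ to see a point of $U$ in the other room, so every center has $x>50s$.

An algorithm for either problem therefore gives a tree with inputs $(\xi,\varepsilon)$ that accepts in the first case and rejects in the second. Its depth $T$ is at most a constant times the original depth. The first case consists of $s^m$ disjoint open unit boxes. As $m\ge2$, every boundary point of a box is a limit of generic points of the second case.

\paragraph*{Counting components.}
Ben-Or's theorem does not apply directly. The tree may accept invalid inputs with a point inside the wall, and these inputs might connect the boxes. (Yao~\cite{Yao} faced a similar difficulty for integer inputs.) We separate the boxes by letting $\varepsilon$ tend to zero.

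\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a box $B$, and put $\eta=\varepsilon^{1/2^T}$. Follow the computation for small $\varepsilon$ on an open subset of $B$, shrinking the subset whenever a leading coefficient vanishes on part of it. We obtain a generic point $\xi^0\in B$ and an accepting path $\lambda$ with the following property. Near $\xi^0$, each value computed on $\lambda$ is either identically zero or has the form
\[
z_j=\varepsilon^{k_j}f_j(\xi,\eta),\qquad f_j\text{ analytic},\quad f_j(\xi^0,0)\ne0.
\]
Number only the non-zero values, as $j=1,\dots,J$.

Let $\Omega_0=\mathbb R^m$, and let $\Omega_j$ be the component of $\{\xi\in\Omega_{j-1}:f_j(\xi,0)\ne0\}$ that contains $\xi^0$. By induction, $f_j$ is analytic near $\Omega_{j-1}\times\{0\}$. Indeed, we take quotients and square roots only of earlier values, whose leading coefficients do not vanish there. In a sum, any Taylor coefficient in $\eta$ that cancels near $\xi^0$ cancels on all of $\Omega_{j-1}$, by analyticity. So every $\xi\in\Omega_J$ follows $\lambda$ for small $\varepsilon$. The open connected set $\Omega_J$ thus cannot meet the boundary of $B$, and $\Omega_J\subseteq B$.

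Let $K_0$ be a closed cube containing all the boxes. For a small $\delta>0$ and a much smaller $\varepsilon$, the same for all boxes, put
\[
S=\{\xi\in K_0:(\xi,\varepsilon)\text{ follows }\lambda\text{, and }|z_j|\ge\delta\varepsilon^{k_j}\text{ for all }j\}.
\]
Then $\xi^0\in S$. Let $\Gamma$ be its component in $S$. Let $K_j$ be the component of $\{\xi\in K_{j-1}:|f_j(\xi,0)|\ge\delta/2\}$ that contains $\xi^0$; it is a compact subset of $\Omega_j$. On $K_{j-1}$, the function $f_j(\cdot,\eta)$ converges uniformly to $f_j(\cdot,0)$. Hence for small $\varepsilon$, $\Gamma\subseteq K_{j-1}$ implies $\Gamma\subseteq K_j$. It follows that $\Gamma\subseteq B$.

The set $S$ depends only on $\lambda$ and on the orders in $\varepsilon$ of the computed values. There are at most $3^T$ paths. The coefficients of the expansions are algebraic functions of $\xi$, so we may embed them in a fixed algebraic closure of $\mathbb R(\xi)$. There the expansions are determined by $\lambda$ and by a choice of sign for each square root. So each path has at most $2^T$ sequences of orders, and there are at most $6^T$ sets $S$.

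Each set $S$ is the projection of a set defined by $O(T+m)$ quadratic equations and inequalities in $O(T+m)$ variables. It therefore has $2^{O(T+m)}$ components~\cite{BenOr}. Every box contains a component of one of these sets, so $s^m\le2^{O(T+m)}$. For large $n$ this gives $T=\Omega(m\log n)$.
\end{proof}

\section{Conclusions}

We have shown that finding the visibility center takes $\Theta(n)$ time for a whole simple polygon and $\Theta(n+m\log n)$ time for $m$ points inside it, and that the geodesic center of sorted half-polygons can be found in linear time. Some questions remain.

Our lower bound comes from locating the points. Is $O(n+m)$ time possible if each point is given with its triangle in a triangulation of $P$? Is the logarithmic factor necessary for unsorted half-polygons?

The constant in Proposition~\ref{prop:enclose} is large. How far can the number 52 in Lemma~\ref{lem:eliminate} be reduced? Finally, we have not addressed the questions of Lubiw and Naredla on the farthest visibility Voronoi diagram and on the problem with two guards.

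\end{document}
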